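\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\A{\mathcal{A}}
\def\Y{\mathcal{Y}}
\def\N{\mathcal{N}}
\def\QQ{\mathcal{Q}}
\def\one{\mathbf{1}}

\begin{document}
\centerline{\large Utility maximization in a semimartingale market with closed constraints}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the exponential utility maximization problem with a liability in a general
semimartingale market, under a closed constraint which need be neither convex nor compact.
Under an entropy condition, the associated backward equation is solvable if and only if one
admissible strategy has finite expected utility. Its smallest solution then gives the value
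function, and an optimal strategy exists. In the jump diffusion model, we obtain uniqueness for
bounded liabilities, whatever the L\'evy measure and the closed constraint. We show that no moment
condition can replace boundedness in this result. Without jumps, uniqueness holds under a doubly
exponential moment condition, whose critical exponent we determine.
\textbf{MSC classification (2020):} 91G10, 60H10, 93E20.
\end{abstract}

\section{Introduction and motivation}
We consider an agent with exponential utility who owes an amount $B$ at time $T$, trades assets
whose prices may jump, and must keep her positions in a closed set $\C$. When $\C$ is not convex,
duality is of little help, and the problem is studied through a backward stochastic differential
equation (BSDE). Hu, Imkeller and M\"uller \cite{HIM} did so in a Brownian market with $B$ bounded.
Morlais \cite{Mor09} treated one stock with bounded jumps, a finite L\'evy measure and $B$ bounded.
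She proved existence and uniqueness for compact $\C$. For non compact $\C$, she outlined an
existence proof and left uniqueness open.

Infinite L\'evy measures were then allowed in \cite{Mor10} and \cite{LS}, with compact constraints;
see \cite{BBK} and \cite{EMN} for general results on such BSDEs. In a model with default, Lim and
Quenez \cite{LQ} allow closed constraints. They describe the value as a maximal subsolution, and as
a maximal solution when the coefficients are bounded. Hu, Liang and Tang \cite{HLT} treat unbounded
$B$ in a Brownian market with convex $\C$, assuming that $e^{q\alpha B}$ and $e^{-\varepsilon B}$
are integrable for some $q>1$ and $\varepsilon>0$, where $\alpha$ is the risk aversion. For general
semimartingales and closed constraints, the closest work is that of Nutz \cite{Nutz} on power
utility. He derives the Bellman equation and the minimality of the value process, under the
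assumption that an optimal strategy exists.

Our first contribution is an existence theorem, for both the equation and the optimal strategy,
which needs no convexity, no compactness and no assumption on the filtration or on the activity of
the jumps. In the model of \cite{Mor09}, it only requires that $e^{\alpha B}$ be integrable and that
$B^-$ be integrable under the risk neutral measure. We do not approximate the generator. We start
from the value process, use a minimizing sequence to get one inequality in the equation, and show
that pointwise minimizers are always admissible, which gives the other inequality.

Our second contribution concerns uniqueness. It holds for bounded $B$, which answers the question of
\cite{Mor09}. It also holds under the moment condition of \cite{HLT} when $\C$ is star shaped. One
would like it to hold for every closed $\C$ once $B$ has enough moments, but we prove that this is
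false. With jumps, it fails for liabilities with arbitrarily light tails. Without jumps, it holds if
$\exp(e^{\lambda|B|})$ is integrable for some $\lambda>3\alpha/2$, and it can fail for each
$\lambda<3\alpha/2$. In particular, convexity cannot be dropped from the uniqueness theorem of Briand
and Hu \cite{BH}. Positive results for some non convex generators are in \cite{BR} and \cite{FHT};
we know of no earlier counterexample.

Section 2 presents the market. Section 3 is devoted to the backward equation and Section 4 to the
financial problem. Section 5 shows where uniqueness stops. The two proofs for the Brownian case are
given in the appendices.

\section{The model and preliminaries}
We work on a filtered probability space $(\Omega,(\F_t)_{t\le T},\P)$ satisfying the usual
conditions, with $\F_0$ trivial. Martingales are indexed by $[0,T]$, hence uniformly integrable.
Our reference for stochastic calculus is \cite{JS}.

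\subsection{Description of the model}
The interest rate is zero. The returns of $d$ risky assets form a semimartingale $R$ with $R_0=0$.
The liability $B$ is a real $\F_T$-measurable random variable. The constraint is a family of nonempty
closed sets $\C_t(\omega)\subset\R^d$, such that $\{\C\cap O\neq\emptyset\}$ is predictable for each
closed $O$. A \emph{strategy} is a predictable, $R$-integrable, $\C$-valued process $\pi$, and its
gain is $X^\pi=\int\pi\,dR$. The utility function is $-e^{-\alpha x}$. Replacing $(R,B)$ by
$(\alpha R,\alpha B)$, we assume that $\alpha=1$. We set
\[ g(v)=e^v-1-v\ge0 . \]

\paragraph*{The jump diffusion model.}
We give this name to the following special case, which extends the model of \cite{Mor09}. The
filtration is generated by a Brownian motion $W$ of any dimension and an independent Poisson random
measure $N$, with $\sigma$-finite intensity $n(dx)dt$ and compensated measure $\tilde N$. We have
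$0\in\C$ and
\[ dR_t=\sigma_t(\theta_tdt+dW_t)+\int\beta_t(x)\tilde N(dt,dx). \]
The coefficients are predictable, $\theta$ is bounded, and
$\int_0^T(|\sigma_t|^2+\int|\beta_t|^2\wedge|\beta_t|\,dn)dt<\infty$. The process $R$ is a local
martingale under the measure $\P^\theta$ with density $\mathcal E(-\theta\cdot W)_T$. The BSDE of
\cite{Mor09} reads
\begin{equation}\label{bsde}
Y_t=B+\int_t^Tf(s,Z_s,U_s)ds-\int_t^TZ_sdW_s-\int_t^T\!\!\int U_s(x)\tilde N(ds,dx),
\end{equation}
where $f(t,z,u)=\inf_{p\in\C_t}H_t(p,z,u)$ and
\[ H_t(p,z,u)=\tfrac12|\sigma_t^\top p-z-\theta_t|^2+\int g(u-p\cdot\beta_t)\,dn
-\theta_t\cdot z-\tfrac12|\theta_t|^2 . \]
Unless otherwise stated, we only ask of a solution that $\int_0^T|f|ds<\infty$ and that the
stochastic integrals exist as local martingales.

\subsection{Preliminaries}
Differential characteristics $(b,c,F)$ are taken with respect to a bounded predictable increasing
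process $A$, which we enlarge when needed. No statement below depends on this choice. The
abbreviation a.e.\ refers to $\P\otimes dA$, and ``$A$-integrable'' is meant pathwise. A
semimartingale $V$ has \emph{drift rate} $b+\int v\one_{|v|>1}F(dv)$, when this makes sense. For real
valued $V$, the drift rate of $e^V$ is $e^{V_-}\kappa(V)$, where
\[ \kappa(V)=b+\tfrac12c+\int(e^v-1-v\one_{|v|\le1})F(dv)\in(-\infty,+\infty]. \]
Given a real semimartingale $Y$, we use the joint characteristics of $(Y,R)$ to define, for
$p\in\R^d$,
\[ \kappa^Y(p)=b^Y-p\cdot b^R+\tfrac12|(1,-p)|_c^2
+\int\big(e^{y-p\cdot x}-1-y\one_{|y|\le1}+p\cdot x\one_{|x|\le1}\big)F(dy,dx), \]
with $|w|_c^2=w^\top cw$. This function is jointly measurable, and lower semicontinuous in $p$ by
Fatou's lemma. We have $\kappa(Y-X^\pi)=\kappa^Y(\pi)$ for every $R$-integrable $\pi$. Writing $\kappa$
with joint characteristics also shows that it is convex in $V$. As in \cite{KK}, the space of null
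investments is
\[ \N=\{p:\ p\cdot b^R=0,\ c^Rp=0,\ F(p\cdot x\ne0)=0\}. \]
The function $\kappa^Y$ is invariant under translation by $\N$. We use four standard facts.
\begin{enumerate}
\item[(P1)] For a predictable set $O$, the process $\one_O\cdot e^V$ is special if and only if
$\one_O\kappa(V)$ is $A$-integrable. Its compensator is then $\int\one_Oe^{V_-}\kappa(V)dA$.
\item[(P2)] A semimartingale with nonpositive drift rate which is bounded from below by a martingale
is a supermartingale (\cite[Proposition 3.1]{Kal}, \cite[Appendix 3]{KK}).
\item[(P3)] If $e^V$ is of class (D) and $\kappa(V)\ge0$, then $e^V$ is a submartingale. Indeed it is
special, and (P1) applies.
\item[(P4)] If a subset of $(\Omega\times[0,T])\times\R^d$ is measurable for the product of the
predictable and Borel $\sigma$-fields, its projection is predictable up to a null set, and it has a
predictable selection a.e.\ on this projection \cite{Aum}.
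\end{enumerate}

\begin{lemma}\label{change}
Let $\Q\sim\P$ have density process $D$. Almost everywhere, the function $\kappa^Y$ computed under
$\P$ equals the function $\kappa^{Y-\log D}$ computed under $\Q$, and $\N$ is the same under both
measures.
\end{lemma}
\begin{proof}
Let $V$ be a semimartingale, $S=e^V$, $\zeta=1/D$ and $O=\{|\kappa(V)|\le i\}$. By (P1),
$\one_O\cdot S=M+\Gamma$, with $M$ a $\P$-local martingale and $\Gamma=\int\one_OS_-\kappa(V)dA$.
Since $\zeta$ is a $\Q$-martingale, integration by parts shows that
$\one_O\cdot(\zeta S)-\zeta(\one_O\cdot S)$ and $\zeta\Gamma-\zeta_-\cdot\Gamma$ are $\Q$-local
martingales. So is $\zeta M$. Hence $\one_O\cdot(\zeta S)$ has $\Q$-compensator $\zeta_-\cdot\Gamma$,
that is, $\kappa_\Q(V-\log D)=\kappa_\P(V)$ on $O$. Letting $i\to\infty$ and exchanging $\P$ and $\Q$,
we obtain this equality a.e. We apply it to $V=Y-\int\pi\,dR$ for all bounded predictable $\pi$, and
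the first claim follows from (P4). So does the second, since $\pi\in\N$ a.e.\ means that
$\int\pi\,dR=0$.
\end{proof}

\section{The backward equation}
\subsection{Main assumptions}
We fix a nonempty family $\QQ$ of probability measures equivalent to $\P$. For $\Q\in\QQ$, we write
$D$ for its density process. The objects $D$, $a$, $k$ and $K$ below depend on $\Q$.
\begin{enumerate}
\item[$(H_1)$] Under each $\Q\in\QQ$, the process $R$ has a finite drift rate $a$. With
$k=\sup_{p\in\C}(p\cdot a)^+$ and $K=\int k\,dA$, we have
\[ \E_\Q\big[K_T+(\log D_T-B)^+\big]<\infty . \]
\item[$(H_2)$] The set $\C+\N$ is closed, a.e.
\end{enumerate}
These two assumptions are in force from now on. In the jump diffusion model we always take
$\QQ=\{\P^\theta\}$. Then $K=0$, and $(H_1)$ means that $B^-\in L^1(\P^\theta)$.

\begin{definition}
A strategy $\pi$ is admissible, and we write $\pi\in\A$, if $X^\pi-K$ is a $\Q$-supermartingale for
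each $\Q\in\QQ$.
\end{definition}
\begin{enumerate}
\item[$(H_3)$] There exists $\pi^0\in\A$ such that $\E[\exp(B-X^{\pi^0}_T)]<\infty$.
\end{enumerate}

\begin{definition}
A solution of the backward equation is a real semimartingale $Y$ such that
\begin{equation}\label{bell}
Y_T=B,\qquad \inf_{p\in\C}\kappa^Y(p)=0\quad\text{a.e.}
\end{equation}
We denote by $\Y$ the set of semimartingales $Y$ such that, for each $\Q\in\QQ$, the process
$Y-\log D$ is bounded from below by a $\Q$-martingale.
\end{definition}
We check in Section 3.6 that (\ref{bell}) reduces to (\ref{bsde}) in the jump diffusion model.

\paragraph*{Comments on these assumptions.}
$\bullet$ Any equivalent $\sigma$-martingale measure with finite entropy and $\E_\Q[B^-]<\infty$
satisfies $(H_1)$, with $K=0$. The family $\QQ$ may consist of one such measure or of all of them.
The set $\A$ is modelled on the supermartingale class of Schachermayer \cite{Sch}. The process $K$
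plays the role of the upper variation process of \cite{FK}, and covers models in which only the
constraint limits arbitrage.

\noindent$\bullet$ Assumption $(H_2)$ is the closedness condition of \cite{CS} and \cite{Nutz}. It is
automatic if $d=1$, if $\C$ is compact or polyhedral, or if $\N=\{0\}$. It cannot be removed. Take
$R=(W,0)$, $B=0$, $\QQ=\{\P\}$ and $\C=\{p_1p_2=1\}$. The infimum of $\E[e^{-X^\pi_T}]$ over $\A$ is
$1$, and attaining it would force $X^\pi=0$, which is impossible.

\noindent$\bullet$ Assumption $(H_3)$ only says that the value is not $-\infty$. It holds if $0\in\C$
and $\E[e^B]<\infty$. In that case we set $\Lambda_t=\E[e^B|\F_t]$.

\subsection{Theoretical results}
\begin{theorem}[Existence]\label{exist}
Equation (\ref{bell}) has a solution in $\Y$ if and only if $(H_3)$ holds. It then has a smallest
solution $Y^*$ in $\Y$. There is a predictable $\C$-valued process $\pi^*$ with
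$\kappa^{Y^*}(\pi^*)=0$ a.e. Every such process belongs to $\A$ and makes $\exp(Y^*-X^{\pi^*})$ a
martingale. Moreover, for $\Q\in\QQ$,
\begin{equation}\label{bounds}
Y^*_t\ge\E_\Q\big[B-\log(D_T/D_t)-K_T+K_t\,\big|\,\F_t\big],
\end{equation}
and $Y^*\le\log\Lambda$ if $0\in\C$ and $\E[e^B]<\infty$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{uniq}
Assume that $0\in\C$ and $\E[e^B]<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $B$ is bounded and that the process
$\E_\Q[\log(D_T/D_t)+K_T-K_t|\F_t]$ is bounded for one $\Q\in\QQ$. Then $Y^*$ is the unique bounded
solution of (\ref{bell}).
\item[(b)] Suppose that $\lambda\C\subset\C$ for all $\lambda\in[0,1]$, and that
$\Lambda^{1+\varepsilon}e^{-\varepsilon Y^*}$ is of class (D) for some $\varepsilon>0$. Then $Y^*$ is
the unique solution $Y\in\Y$ such that $e^Y$ is of class (D).
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
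Consider the jump diffusion model.
\begin{enumerate}
\item[(i)] If $e^B\in L^1(\P)$ and $B^-\in L^1(\P^\theta)$, then (\ref{bsde}) has a solution with
$Y=Y^*$. It is the smallest among those for which $Y$ is bounded from below by a
$\P^\theta$-martingale.
\item[(ii)] If $B$ is bounded, then (\ref{bsde}) has exactly one solution with $Y$ bounded. For this
solution, $\E\int_0^T(|Z_t|^2+\int U_t^2dn)dt<\infty$.
\item[(iii)] If $\lambda\C\subset\C$ for $\lambda\in[0,1]$ and $\E[e^{qB}+e^{-\varepsilon B}]<\infty$
for some $q>1$ and $\varepsilon>0$, then $Y^*$ is the only solution in $\Y$ whose exponential is of
class (D).
\end{enumerate}
\end{cor}

\subsection{A priori estimates}
For a strategy $\pi$, we set $J_t(\pi)=\E[\exp(B-X^\pi_T+X^\pi_t)|\F_t]\in(0,\infty]$.

\begin{lemma}\label{apriori}
A strategy $\pi$ is admissible as soon as, for each $\Q\in\QQ$, the process $X^\pi$ is bounded from
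below by a $\Q$-martingale. For $\pi\in\A$, $\Q\in\QQ$ and $x>0$,
\begin{align}
\log J_t(\pi)&\ge\E_\Q\big[B-\log(D_T/D_t)-K_T+K_t\,\big|\,\F_t\big],\label{jensen}\\
x\,\Q\big(\sup_tX_t^\pi>x+K_T\big)&\le J_0(\pi)+\E_\Q\big[K_T+(\log D_T-B)^+\big].\label{tight}
\end{align}
\end{lemma}
\begin{proof}
Under $\Q$, the drift rate of $X^\pi-K$ is $\pi\cdot a-k\le0$, and $K_T$ is integrable. So the first
claim follows from (P2). Bayes' rule gives
\[ J_t(\pi)=\E_\Q\big[\exp(B-\log(D_T/D_t)-X_T^\pi+X_t^\pi)\,\big|\,\F_t\big], \]
and (\ref{jensen}) follows from Jensen's inequality and the supermartingale property. Finally,
$(X_T^\pi)^-\le\exp(B-\log D_T-X_T^\pi)+(\log D_T-B)^+$. Hence the right-hand side of (\ref{tight})
dominates $\E_\Q[(X_T^\pi-K_T)^-]$, and we apply the maximal inequality for supermartingales.
\end{proof}

The next lemma is the main tool. Its pointwise part follows the pattern used in \cite{KK} for
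logarithmic utility.

\begin{lemma}\label{key}
Let $Y\in\Y$ satisfy $\inf_\C\kappa^Y\le0$ a.e.
\begin{enumerate}
\item[(i)] The infimum is attained a.e.\ by a predictable $\C$-valued process.
\item[(ii)] Any predictable $\C$-valued $\pi$ with $\kappa^Y(\pi)\le0$ a.e.\ is $R$-integrable and
admissible, and $e^{Y-X^\pi}$ is a supermartingale.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\Q\in\QQ$. Let $\tilde Y=Y-\log D$, and let $M\le\tilde Y$ be a $\Q$-martingale. In this proof,
$(b,c,F)$ are the characteristics of $(\tilde Y,R)$ under $\Q$.

Since $(\Delta\tilde Y)^-\le|\tilde Y_-|+|M|$, the negative jumps of $\tilde Y$ are locally
integrable, so $\int|y|\one_{y<-1}F$ is $A$-integrable. Hence $\tilde Y$ has a drift rate
$\tilde a\in(-\infty,\infty]$, and $\tilde a^-$ is $A$-integrable. By Lemma \ref{change},
\[ \kappa^Y(p)=\tilde a-p\cdot a+\Phi(p),\qquad
\Phi(p)=\tfrac12|(1,-p)|_c^2+\int g(y-p\cdot x)F(dy,dx)\ge0 . \]
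Therefore every $p\in\C$ with $\kappa^Y(p)\le1$ satisfies
\begin{equation}\label{est}
\tilde a+\Phi(p)\le1+k,\qquad -1-\tilde a^-\le p\cdot a\le k .
\end{equation}
Such points exist a.e., so $\tilde a$ is $A$-integrable. Thus $\tilde Y$ is special under $\Q$.

(i) Fix $(\omega,t)$ outside a null set. Let $(p_i)$ be a minimizing sequence in $\C$ with
$\kappa^Y(p_i)\le1$, and let $\bar p_i$ be the projection of $p_i$ on $\N^\perp$. By (\ref{est}), the
sequences $\Phi(\bar p_i)$ and $\bar p_i\cdot a$ are bounded. Suppose that, along a subsequence,
$|\bar p_i|\to\infty$ and $\bar p_i/|\bar p_i|\to e$. Then $e\cdot a=0$ and $c^Re=0$. Since
$g(v)\to\infty$ as $|v|\to\infty$, Fatou's lemma also gives $F(e\cdot x\ne0)=0$. So the unit vector
$e\in\N^\perp$ lies in $\N$, which is absurd.

Hence $(\bar p_i)$ has a limit point, which belongs to $\C+\N$ by $(H_2)$. By lower semicontinuity
and invariance under $\N$, the infimum is attained in $\C$. By (P4), the infimum is a.e.\ equal to a
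predictable process, and a predictable minimizer can be selected.

(ii) By (\ref{est}), $\Phi(\pi)$ and $\pi\cdot a$ are $A$-integrable. The function
$\psi(v)=v^2\wedge|v|$ satisfies $\psi\le3g$ and $\psi(u+v)\le4\psi(u)+4\psi(v)$. Moreover
$\int\psi(y)F$ is $A$-integrable, because $\tilde Y$ is special. It follows that
\[ \int_0^T\Big(|\pi\cdot a|+\pi^\top c^R\pi+\int\psi(\pi\cdot x)F(dy,dx)\Big)dA<\infty . \]
This implies that $\pi$ is $R$-integrable \cite[Theorem III.6.30]{JS}.

By (P2), $S=e^{Y-X^\pi}$ is a $\P$-supermartingale, so $S/D$ is a $\Q$-supermartingale. The variable
$\xi=\sup_t\log(S_t/D_t)$ thus satisfies $\Q(\xi>Y_0+x)\le e^{-x}$ and $\xi\ge Y_0$, so it is
$\Q$-integrable. Consequently
\[ X_t^\pi=\tilde Y_t-\log(S_t/D_t)\ge M_t-\E_\Q[\xi|\F_t]. \]
As $\Q\in\QQ$ was arbitrary, $\pi\in\A$ by Lemma \ref{apriori}.
\end{proof}

\subsection{Existence}
\textbf{Proof of Theorem \ref{exist}.} If $Y\in\Y$ is a solution, Lemma \ref{key} provides
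$\pi\in\A$ such that
\begin{equation}\label{minimal}
J_t(\pi)\le e^{Y_t}\quad\text{for all }t.
\end{equation}
So $(H_3)$ is necessary. We now assume $(H_3)$, write $X^0=X^{\pi^0}$, and set
\[ J_t=\mathop{\rm ess\,inf}_{\pi\in\A}J_t(\pi). \]
We proceed in three steps. The first one, which is classical dynamic programming, shows that
$Y^*=\log J$ is a semimartingale. The second one gives $\inf_\C\kappa^{Y^*}\le0$. The third one gives
equality, together with the optimal strategy.

\subsubsection*{Step 1: the value process}
Let $\pi,\pi'\in\A$ and $O\in\F_t$. The strategy equal to $\pi'$ on $O\times(t,T]$ and to $\pi$
elsewhere is admissible. Hence the family $\{J_t(\pi):\pi\in\A\}$ is directed downwards.

Let $\pi\in\A$ with $J_0(\pi)<\infty$, and let $s\le t$. Choose $\pi_i\in\A$ with
$J_t(\pi)\ge J_t(\pi_i)\downarrow J_t$. Switching from $\pi$ to $\pi_i$ at time $t$, we get
$e^{-X_s^\pi}J_s\le\E[e^{-X_t^\pi}J_t(\pi_i)|\F_s]$. By dominated convergence, $e^{-X^\pi}J$ is a
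submartingale.

We next check that $t\mapsto\E[e^{-X_t^0}J_t]$ is right continuous. Fix $t<T$ and $\pi\in\A$ with
$J_t(\pi)\le J_t(\pi^0)$. The variable $\xi=\exp(B-X^0_t-X_T^\pi+X_t^\pi)$ is integrable. For $s>t$,
\[ e^{-X_s^0}J_s\le\min\Big(e^{X_s^\pi-X_t^\pi-X_s^0+X_t^0}\,\E[\xi|\F_s],\
\E[e^{B-X_T^0}|\F_s]\Big). \]
The right-hand side is uniformly integrable, and tends to $e^{-X_t^0}J_t(\pi)$ as $s\downarrow t$.
Taking the infimum over $\pi$, we get
$\limsup_{s\downarrow t}\E[e^{-X_s^0}J_s]\le\E[e^{-X_t^0}J_t]$. The converse inequality is the
submartingale property.

So $J$ has a c\`adl\`ag version, which is a semimartingale. By (\ref{jensen}), it satisfies
$J\ge De^{M}$, where $M_t=-\E_\Q[K_T+(\log D_T-B)^+|\F_t]$. Hence $J$ and $J_-$ are positive, and
$Y^*=\log J$ belongs to $\Y$. It satisfies $Y^*_T=B$ and (\ref{bounds}). When $0\in\C$ and
$\E[e^B]<\infty$, the choice $\pi=0$ gives $Y^*\le\log\Lambda$.

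\subsubsection*{Step 2: a minimizing sequence}
Take $\pi_i\in\A$ with $J_0(\pi_i)\le J_0+1/i$. The submartingale $e^{Y^*-X^{\pi_i}}$ is nonnegative,
hence of class (D). By (P1) and the Doob--Meyer decomposition, $\kappa^{Y^*}(\pi_i)\ge0$ a.e.\ and
\[ \E\int_0^Te^{-X^{\pi_i}_-}J_-\,\kappa^{Y^*}(\pi_i)\,dA=J_0(\pi_i)-J_0\le1/i . \]
By (\ref{tight}), the variables $\sup_tX_t^{\pi_i}$ are bounded in probability. Therefore
$\int_0^TJ_-\kappa^{Y^*}(\pi_i)dA$ tends to $0$ in probability. Along a subsequence, these integrals
have an almost surely finite sum, and then $\kappa^{Y^*}(\pi_i)\to0$ a.e. Thus
$\inf_\C\kappa^{Y^*}\le0$ a.e.

\subsubsection*{Step 3: identification}
By Lemma \ref{key}, a predictable minimizer exists. Let $\pi^*$ be any such minimizer. By the same
lemma, $\pi^*\in\A$ and $S=e^{Y^*-X^{\pi^*}}$ is a supermartingale. The definition of $J_0$ gives
\[ J_0\le J_0(\pi^*)=\E[S_T]\le S_0=J_0 . \]
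So $S$ is a martingale, and (P1) yields $\inf_\C\kappa^{Y^*}=\kappa^{Y^*}(\pi^*)=0$ a.e. Hence $Y^*$
is a solution. It is the smallest one in $\Y$, by (\ref{minimal}). \hfill$\square$

\subsection{Uniqueness}
\textbf{Proof of Theorem \ref{uniq}.} We write $X^*=X^{\pi^*}$.

(a) The process $Y^*$ is bounded, by the two estimates of Theorem \ref{exist}. Let $Y$ be a bounded
solution. For each $\Q\in\QQ$, the variable $\log^+D_T$ is $\Q$-integrable by $(H_1)$, and
$\log D_t\le\E_\Q[\log^+D_T|\F_t]$ by Jensen's inequality. Hence $Y\in\Y$, and $Y\ge Y^*$.

The process $e^{Y-X^*}$ is dominated by a multiple of the martingale $e^{Y^*-X^*}$, and
$\kappa^Y(\pi^*)\ge0$. By (P3), it is a submartingale. Both processes have the same terminal value,
so $Y\le Y^*$.

(b) We have $e^{Y^*}\le\Lambda$, so $e^{Y^*}$ is of class (D). Let $Y\in\Y$ be a solution with $e^Y$
of class (D). For $\eta\ge1$, we set $Y^\eta=Y^*+\eta(Y-Y^*)$, in the spirit of the
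$\theta$-difference method of \cite{BH}. The process $(1-1/\eta)\pi^*$ is $\C$-valued, and
\[ Y-(1-1/\eta)X^*=(1/\eta)\,Y^\eta+(1-1/\eta)(Y^*-X^*). \]
The convexity of $\kappa$ therefore gives $\kappa(Y^\eta)\ge0$.

Suppose that $e^{Y^\eta}$ is of class (D). By (P3), it is a submartingale with terminal value $e^B$,
so $Y^\eta\le\log\Lambda$. Then
\[ Y^{\eta(1+\varepsilon)}=(1+\varepsilon)Y^\eta-\varepsilon Y^*
\le(1+\varepsilon)\log\Lambda-\varepsilon Y^*, \]
and $e^{Y^{\eta(1+\varepsilon)}}$ is again of class (D). Starting from $\eta=1$, we obtain
$(1+\varepsilon)^i(Y-Y^*)\le\log\Lambda-Y^*$ for all $i$. Hence $Y\le Y^*$, and $Y=Y^*$ by
minimality. \hfill$\square$

\subsection{Back to the jump diffusion model}
\textbf{Proof of Corollary \ref{cor}.} Here $\sup_t|\log D_t|$ is $\P^\theta$-integrable. So $\Y$
consists of the semimartingales bounded from below by a $\P^\theta$-martingale. For a process of the
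form
\begin{equation}\label{form}
Y=Y_0-\int\varphi\,dt+\int Z\,dW+\iint U\,d\tilde N,
\end{equation}
the definition of $\kappa^Y$ gives $\kappa^Y(p)dA=(H(p,Z,U)-\varphi)dt$. Thus solutions of
(\ref{bsde}) solve (\ref{bell}).

Conversely, let $Y\in\Y$ solve (\ref{bell}). By the proof of Lemma \ref{key}, $Y-\log D$ is special
under $\P^\theta$. As $D$ is continuous, the jump measure of $Y$ has the same compensator under $\P$
and $\P^\theta$, so $Y$ is special under $\P$. By martingale representation, $Y$ is the sum of a
process of the form (\ref{form}) and of a predictable process $\Gamma$ of finite variation, with
$d\Gamma$ carried by a predictable $dt$-null set. On this set, and for every $p$, the measure
$\kappa^Y(p)dA$ has continuous part $d\Gamma^c$ and atoms $e^{\Delta\Gamma}-1$. Hence $\Gamma=0$ and
$\varphi=f(\cdot,Z,U)$.

Assertion (i) now follows from Theorem \ref{exist}, and (\ref{bounds}) gives
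\begin{equation}\label{jd}
\E_{\P^\theta}[B|\F_t]-\tfrac T2\|\theta\|_\infty^2\le Y_t^*\le\log\E[e^B|\F_t].
\end{equation}

Existence and uniqueness in (ii) follow from Theorem \ref{uniq}(a). Let $|Y|\le c_0$. We apply It\^o's
formula to $(c_0-Y)^2$ and use $f\ge-\theta\cdot Z-\frac12|\theta|^2$. Along a localizing sequence of
stopping times $\tau$,
\[ \E\int_0^\tau\Big(|Z|^2+\int U^2dn\Big)dt
\le4c_0^2+4c_0\,\E\int_0^\tau\big(|\theta||Z|+\tfrac12|\theta|^2\big)dt . \]
Young's inequality and monotone convergence give the square integrability.

For (iii), note that $D_T$ and $1/D_T$ have all moments. By the Cauchy--Schwarz, Jensen and Doob
inequalities, $\sup_t\E_{\P^\theta}[B^-|\F_t]$ has a finite exponential moment under $\P$. Also
$\sup_t\Lambda_t\in L^q$. By (\ref{jd}) and H\"older's inequality,
$\sup_t\Lambda_t^{1+\delta}e^{-\delta Y_t^*}$ is integrable for small $\delta>0$, and Theorem
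\ref{uniq}(b) applies. \hfill$\square$

\section{Application to finance}
The value process of an agent with wealth $x$ at time $t$ is
\[ V_t^B(x)=\mathop{\rm ess\,sup}_{\pi\in\A}
\E\big[-\exp\big(-(x+X_T^\pi-X_t^\pi-B)\big)\,\big|\,\F_t\big]. \]

\begin{theorem}\label{finance}
Under $(H_1)$--$(H_3)$, we have $V_t^B(x)=-\exp(-(x-Y_t^*))$, and an optimal strategy exists. The
strategies which are optimal at time $0$ are exactly the predictable $\C$-valued processes which
minimize $\kappa^{Y^*}$ over $\C$ a.e. They are optimal at every time.

In the jump diffusion model, they are the predictable minimizers of $H_t(\cdot,Z_t,U_t)$ over $\C_t$.
If moreover $B$ is bounded, the value and the optimal strategies do not change when $\A$ is replaced
by the set of strategies such that $e^{-X^\pi}$ is of class (D).
\end{theorem}
The last condition is the uniform integrability requirement of \cite{HIM} and \cite{Mor09}.

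\begin{proof}
We have $V_t^B(x)=-e^{-x}J_t$ by definition. A minimizer $\pi^*$ is admissible, and the martingale
property in Theorem \ref{exist} means that $J_t(\pi^*)=J_t$ for all $t$. Conversely, let $\pi$ be
optimal at time $0$. The submartingale $e^{Y^*-X^\pi}$ then has constant expectation, so
$\kappa^{Y^*}(\pi)=0$ a.e.

Consider now the jump diffusion model. If $e^{-X^\pi}$ is of class (D), optional stopping gives
$\P(\inf_tX_t^\pi<-x)\le{\rm const}\cdot e^{-x}$. So $\inf_tX_t^\pi$ is $\P^\theta$-integrable, and
$\pi\in\A$ by Lemma \ref{apriori}. If $B$ is bounded, so is $Y^*$, and $e^{-X^{\pi^*}}$ is dominated
by a martingale. The smaller set therefore contains all the optimal strategies.
\end{proof}

\section{The unbounded case: limits of uniqueness}
This section takes place in the jump diffusion model. Both counterexamples rest on one remark. Let
$Y\in\Y$ be a solution and let $\pi$ be a predictable minimizer of $\kappa^Y$. Then $\pi\in\A$ by
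Lemma \ref{key}, so that
\begin{equation}\label{crit}
\E[e^{B-X_T^\pi}]<e^{Y_0}\quad\Longrightarrow\quad Y_0^*<Y_0 .
\end{equation}
It is thus enough to make $e^{Y-X^\pi}$ a strict local martingale.

\subsection{With jumps, no moment condition is sufficient}
\begin{theorem}\label{jumps}
Let $\phi:\R_+\to\R_+$ be increasing, $T=1$ and $\C=\{0\}\cup\{2^i:i\ge0\}$. There are a one
dimensional model with $n$ finite, $\theta=0$, $0<\sigma\le1$ and $-\frac12\le\beta\le0$, and a
liability $B$, such that (\ref{bsde}) has two distinct solutions satisfying
$\E[\phi(\sup_t|Y_t|)]<\infty$.
\end{theorem}
\begin{proof}
We may assume that $\phi(x)\ge e^x$. For $j\ge1$, set $\varepsilon_j=8^{-j}/\phi(14(j+1)^2)$. Define
$L_j>0$ by $\varepsilon_jg(L_j)=j^2$, and choose $p_j\in\C$ with $p_j\ge\max(3j,2L_j)$. Let
$n=\sum_j\varepsilon_j\delta_j$, and let $N^j$ be the Poisson process of the points with mark $j$.

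Put $\tau_0=0$, and let $\tau_j$ be the first jump time of $N^j$ after $\tau_{j-1}$. The predictable
process $I_t=1+\#\{j\ge1:\tau_j<t\}$ satisfies $\P(I_1>j)\le\varepsilon_j$. Hence
$\E[\phi(14I_1^2)]<\infty$. On $\{I_t=j\}$, we define
\[ \sigma_t=3j/p_j,\qquad\beta_t(x)=-(L_j/p_j)\one_{x=j}. \]
With $\rho=1\wedge\inf\{t:|W_t|=1\}$, we set
\[ Z=3I\one_{[0,\rho]},\quad U=0,\quad
Y_t=\int_0^tZ_sdW_s-\int_0^{t\wedge\rho}I_s^2ds,\quad B=Y_1 . \]
On $\{t\le\rho,\ I_t=j\}$, we have
\[ H_t(p,Z_t,0)=\tfrac92j^2(1-p/p_j)^2+\varepsilon_jg(L_jp/p_j). \]
This equals $j^2$ at $p_j$. At any other point of $\C$ it is at least $9j^2/8$, since
$|1-p/p_j|\ge\frac12$ there. After $\rho$, the minimum is $0$ and is attained at $0$. So $(Y,Z,U)$
solves (\ref{bsde}), with minimizer $\pi=p_I\one_{[0,\rho]}$.

As $|W|\le1$ up to $\rho$, we have $|Y_t|\le\sum_{j\le I_1}6j+I_1^2\le7I_1^2$. Thus $Y\in\Y$, and
Corollary \ref{cor}(i) applies.

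Using the definition of $L_j$, we find that $e^{B-X_1^\pi}=\mathcal L_\rho$, where
\[ \mathcal L_t=\exp\Big(\sum_{j\ge1}L_j\one_{\tau_j\le t}
-\int_0^t\varepsilon_{I_s}(e^{L_{I_s}}-1)ds\Big). \]
Let $\nu_j=\varepsilon_je^{L_j}\ge j^2$. The times $\tau_j-\tau_{j-1}$ are independent and exponential
with rates $\varepsilon_j$. Integrating against their densities, we see that
$\E[\mathcal L_t\one_{I_t=j}]$ is the probability that a pure birth process with rates $(\nu_i)$,
started at $1$, is in state $j$ at time $t$. Since $\sum1/\nu_i<\infty$, this process explodes before
any given $t>0$ with positive probability. So $\E[\mathcal L_t]<1$ for all $t>0$. As $\rho$ is
positive and independent of $\mathcal L$, we get $\E[e^{B-X_1^\pi}]<1=e^{Y_0}$. By (\ref{crit}),
$Y^*\ne Y$.

It remains to bound $Y^*$. We have $I_1^2=1+\sum_j(2j+1)\one_{\tau_j<1}$, and
$\P(\tau_j<1|\F_t)\le\varepsilon_j$ on $\{\tau_j>t\}$. Hence $\E[I_1^2|\F_t]\le I_1^2+1\le2I_1^2$.
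Since $\E[B|\F_t]\le Y_t^*\le Y_t$, we conclude that $\sup_t|Y_t^*|\le14I_1^2$.
\end{proof}

In this example, the choice of admissible strategies matters. If $X^{\pi'}$ is bounded from below by a
constant, then $e^{Y-X^{\pi'}}$ is a submartingale by (P3), so $J_0(\pi')\ge e^{Y_0}>J_0$. Such
strategies cannot even approach the optimal value.

\subsection{Without jumps, the threshold is doubly exponential}
For $\lambda>0$, let $\mathcal S_\lambda$ be the set of processes $Y$ such that
$\E[\exp(e^{\lambda\sup_t|Y_t|})]<\infty$.

\begin{theorem}\label{brown}
Assume that $n=0$.
\begin{enumerate}
\item[(i)] Let $\lambda>\mu>3/2$ and $\E[\exp(e^{\lambda|B|})]<\infty$. Then (\ref{bsde}) has exactly
one solution with $Y\in\mathcal S_\mu$.
\item[(ii)] Let $0<\lambda<3/2$. There are $m\ge2$ and a liability $B$ such that the one dimensional
BSDE on $[0,1]$ with generator
\[ f(z)=\tfrac12\,{\rm dist}(z,\C)^2,\qquad\C=\{0\}\cup\{m^j:j\ge0\}, \]
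has two distinct solutions with $Y\in\mathcal S_\lambda$.
\end{enumerate}
\end{theorem}
The generator in (ii) is deterministic, and satisfies $0\le f(z)\le z^2/2$ and
$|f(z)-f(z')|\le\frac12(|z|+|z'|)|z-z'|$. Both solutions have exponential moments of all orders. For
convex generators, this last property guarantees uniqueness \cite{BH}.

\section{Conclusion}
Under $(H_1)$ and $(H_2)$, the exponential utility problem has an optimal strategy whenever its value
is finite, and the value is given by the smallest solution of the backward equation. Convexity of the
constraint plays no role in existence, but it does in uniqueness. In the jump diffusion model with a
general closed constraint, boundedness of $B$ gives uniqueness and no moment condition does. Without
jumps, the critical exponent is $3\alpha/2$ on the doubly exponential scale. We have not decided
uniqueness at this critical exponent, nor for star shaped constraints when $e^{\alpha B}$ is merely
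integrable. Power utility with a liability, also mentioned in \cite{Mor09}, is not covered by our
method, since the wealth no longer factors out of the value process.

\section*{Omitted proofs}
Both parts of Theorem \ref{brown} use an asymmetric version of the test function of Kobylanski
\cite{Kob}. For $\gamma>0$, we set
\[ v(y)=\frac{g(3\gamma y)}{9\gamma^2}\ \text{ if }y\ge0,\qquad
v(y)=\frac{g(-\gamma y)}{\gamma^2}\ \text{ if }y\le0 . \]
This function is nonnegative and of class $C^2$. Its derivative has the sign of $y$, and
\begin{equation}\label{ode}
v''=1+3\gamma(v')^++\gamma(v')^- .
\end{equation}

We also need the following observation. Assume that $\E[\exp(e^{\lambda|B|})]<\infty$, and let
$\mu<\lambda'<\lambda$. Then $\exp(e^{\lambda'|B|})$ has all moments, under $\P$ and under
$\P^\theta$. By the inequalities of Jensen and Doob, the process
$\E_{\P^\theta}[|B|\,|\F_t]+{\rm const}$ belongs to $\mathcal S_\mu$. If $\lambda'\ge1$, the function
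$x\mapsto\exp(x^{\lambda'})$ is convex, so $\log\E[e^{|B|}|\F_t]$ belongs to $\mathcal S_\mu$ as well.

\subsection*{Appendix A: proof of Theorem \ref{brown}(i)}
By (\ref{jd}) and the observation above, $Y^*\in\mathcal S_\mu$. Let $Y\in\mathcal S_\mu$ be another
solution. Then $Y\in\Y$, so $Y\ge Y^*$. Fix $\gamma>1$ with $3\gamma/2<\mu$. Below, $c$ denotes
constants which do not depend on the integer $j$.

Let $Z$ be the integrand of $Y^*$, and let $\ell=Z-\sigma^\top\pi^*$. The martingale
$S=\exp(Y^*-Y_0^*-X^{\pi^*})=\mathcal E(\ell\cdot W)$ is the density process of a probability $\P^*$.
From $H(\pi^*,Z)\le H(0,Z)$ we get $|\ell+\theta|\le|Z+\theta|$, hence $|\ell|\le|Z|+c$. Under $\P^*$,
the drift of $Y^*$ is $\delta=Z\cdot\ell-\frac12|\ell|^2+\theta\cdot(Z-\ell)$. Therefore
\[ -\tfrac{3\gamma}2|Z|^2-c\le\delta\le\tfrac\gamma2|Z|^2+c . \]

For large $j$, let $\tau_j=T\wedge\inf\{t:|Y_t|\vee|Y_t^*|\ge j\}$ and
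$\Gamma_j=\int_0^{\tau_j}|\ell|^2dt$. By (\ref{ode}), the $\P^*$-drift of $v(Y^*-j/2)$ is at least
$\frac12|Z|^2-c|v'(Y^*-j/2)|$. On $[-3j/2,j/2]$, both $v$ and $|v'|$ are bounded by $e^{3\gamma j/2}$.
It\^o's formula thus gives, for every stopping time $\tau\le\tau_j$,
\[ \E^*\Big[\int_\tau^{\tau_j}|\ell|^2dt\,\Big|\,\F_\tau\Big]\le c_j:=c\,e^{3\gamma j/2}. \]
The energy inequalities $\E^*[\Gamma_j^i]\le i!\,c_j^i$ then yield $\E^*[e^{\Gamma_j/(2c_j)}]\le2$.

Set $L=e^{\mu j}/2$. Since $Y,Y^*\in\mathcal S_\mu$, we have $\P(\tau_j<T)\le ce^{-2L}$. Since
$S^2=\mathcal E(2\ell\cdot W)\exp(\int|\ell|^2dt)$, we have
$\E[S_{\tau_j}^2\one_{\Gamma_j\le L}]\le e^L$. By the Markov and Cauchy--Schwarz inequalities,
\[ \P^*(\tau_j<T)\le\P^*(\Gamma_j>L)+e^{L/2}\,\P(\tau_j<T)^{1/2}\le2e^{-L/(2c_j)}+ce^{-L/2}. \]
As $\mu>3\gamma/2$, it follows that $e^{2j}\P^*(\tau_j<T)\to0$.

By (P3), $e^{Y-X^{\pi^*}}$ stopped at $\tau_j$ is a $\P$-submartingale. So $e^{Y-Y^*}$ stopped at
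$\tau_j$ is a $\P^*$-submartingale, and
\[ \E^*\big[e^{(Y-Y^*)_{t\wedge\tau_j}}\big]\le\E^*\big[e^{(Y-Y^*)_{\tau_j}}\big]
\le1+e^{2j}\,\P^*(\tau_j<T). \]
Fatou's lemma gives $\E^*[e^{Y_t-Y_t^*}]\le1$. Together with $Y\ge Y^*$, this proves that $Y=Y^*$.
\hfill$\square$

\subsection*{Appendix B: proof of Theorem \ref{brown}(ii)}
We take $\sigma=1$ and $\theta=0$. Choose $\gamma<1$ and $\mu$ with $\lambda<\mu<3\gamma/2$. Then
choose $m\ge2$ so large that $q=(m-1)/(m+1)$ satisfies
\[ q+q^2/2>3\gamma/2,\qquad q-q^2/2>\gamma/2 . \]
Let $z(t)=(m^j+m^{j+1})/2$ for $t\in(1-2^{-j},1-2^{-j-1}]$ and $j\ge0$. The two points of $\C$ nearest
to $z(t)$ are $(1\pm q)z(t)$, so $f(z(t))=q^2z(t)^2/2$. The clock $s(t)=\int_0^tz(u)^2du$ maps $[0,1)$
onto $[0,\infty)$, and $w_{s(t)}=\int_0^tz(u)dW_u$ defines a Brownian motion $w$.

\paragraph*{A first solution.}
For a large constant $s_0$, we set
\[ r(s)=\frac{\log(s_0+s)}\mu,\qquad y_s=\frac{r(0)}2+w_s-\frac{q^2s}2,\qquad
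\rho=\inf\{s:|y_s|=r(s)\}. \]
For large $s$, the event $\{\rho>s\}$ implies $w_s>q^2s/4$. So $\rho$ has an exponential tail. Define
\[ Y_t=y_{s(t)\wedge\rho},\qquad Z_t=z(t)\one_{s(t)\le\rho},\qquad B=y_\rho . \]
As $f(0)=0$, the pair $(Y,Z)$ solves the BSDE. For $\lambda'<\mu$, we have
$e^{\lambda'\sup|Y|}\le(s_0+\rho)^{\lambda'/\mu}$, so $Y\in\mathcal S_{\lambda'}$. Thus $Y\in\Y$ and
Corollary \ref{cor}(i) applies. Since $\E[B|\F_t]\le Y_t^*\le Y_t$, the observation preceding Appendix
A shows that $Y^*\in\mathcal S_\lambda$.

\paragraph*{The two solutions differ.}
Let $\xi_s=y_s-r(s)/2$, so that $\xi_0=0$. Let $\ell_s=-q$ if $\xi_s>0$, and $\ell_s=q$ otherwise. The
process $\pi_t=(1-\ell_{s(t)})Z_t$ is a predictable minimizer, and
\[ e^{B-X_1^\pi-Y_0}=\mathcal E(\ell\cdot w)_\rho . \]
For finite $s$, let $\P^s$ be the probability with density $\mathcal E(\ell\cdot w)_s$. Under $\P^s$,
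the drift of $\xi$ on $[0,s]$ is $\ell-q^2/2-r'/2$, where $0<r'\le1/(\mu s_0)$. For $s_0$ large, this
drift is at most $-3\gamma/2$ on $\{\xi>0\}$, and at least $\gamma/2$ on $\{\xi\le0\}$. By
(\ref{ode}), the drift of $v(\xi)$ is then at most $1/2$. Hence $\E^s[v(\xi_{\rho\wedge s})]\le s/2$.

At time $\rho$, the process $\xi$ equals $r(\rho)/2$ or $-3r(\rho)/2$. In both cases, for $s_0$ large,
\[ v(\xi_\rho)\ge\tfrac19\,g\big(3\gamma r(\rho)/2\big)\ge\tfrac1{18}(s_0+\rho)^\nu,
\qquad\nu=\frac{3\gamma}{2\mu}>1 . \]
Let $O_j=\{2^js_0\le s_0+\rho<2^{j+1}s_0\}$ for $j\ge0$. Taking $s=2^{j+1}s_0$, we obtain
\[ \E\big[\mathcal E(\ell\cdot w)_\rho\one_{O_j}\big]=\P^s(O_j)\le18\,(2^js_0)^{1-\nu}. \]
The events $O_j$ cover $\Omega$ almost surely, and the sum of these bounds is less than $1$ for $s_0$
large. So $\E[e^{B-X_1^\pi}]<e^{Y_0}$, and $Y^*\ne Y$ by (\ref{crit}). \hfill$\square$

\end{document}
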